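# Regret Minimization for Adversarial Piecewise Linear Rewards: Contracts, Auctions, and Trade

Claude

*Autonomous unpublished manuscript*

## Abstract

In posted-price auctions, linear contracts and bilateral trade, the learner earns a known linear function multiplied by a monotone step function with unknown jumps. Regret of order $\sqrt T$ is known to be attainable when the jumps are few and the agents are drawn i.i.d. We show that no distributional assumption is needed.

Against any sequence of agents with $n$ distinct valuation profiles, a polynomial-time algorithm that sets one or two prices has regret $\widetilde O(\min\{\sqrt{nT},T^{2/3}\})$. It knows neither the profiles nor $n$, and the rate is optimal. With one price, this settles the nonstochastic pricing problem left open by Cesa-Bianchi, Cesari and Perchet. With $d\ge3$ prices the regret is $\widetilde O(\sqrt{n^{d-1}T})$, which is optimal for long horizons. For every $d\ge2$, this improves the dependence on $n$ by a factor $\sqrt n$ even for i.i.d. agents.

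We also show that linearity matters. With two prices and a Lipschitz objective the regret can be $\Omega(T^{13/19})$, which rules out a $T^{2/3}$ rate asked about by Castiglioni, Lunghi and Marchesi.

## 1 Introduction

A seller who lowers a price earns less per sale, but sells to every buyer whose valuation has been crossed. A principal who raises an agent's share keeps less of the output, but at certain thresholds the agent works harder. A broker between a seller and a buyer faces the same trade-off in two prices at once. In each case the reward is *piecewise linear*, and its jumps sit at private parameters of the agents.

Bacchiocchi, Castiglioni, Marchesi and Gatti [BCMG25] captured the one-dimensional problems as *bandits with monotone jumps* (BwMJ). They proved that $n$ unknown jumps cost only $\widetilde O(\sqrt{nT})$ regret, as if their positions were known. That result and its multidimensional successor [BCLM26] require i.i.d. agents. Yet a market may consist of a few stable segments whose proportions change arbitrarily over time. This paper asks whether unknown jumps are still free in such a market.

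### 1.1 Regret Minimization Against Adversarial Jumps

An adversary fixes *profiles* $v_1,\dots,v_T$ with $d$ coordinates, one per agent. In round $t$ the learner picks $x_t\in[0,1]^d$ and observes only whether $v_t\le x_t$ coordinatewise. If so, it earns $\ell(x_t)$, where $\ell$ is a known nonincreasing linear function.

Let $n$ be the number of distinct profiles, and let $K\le n$ be the largest number of distinct values in one coordinate. Define
$$D:=n\quad\text{if } d=1,\qquad D:=K^{d-2}\min\{n,K^2\}\quad\text{if } d\ge2 .$$
Thus $D=n$ for $d\le2$, and $D\le\min\{K^d,n^{d-1}\}$ for $d\ge3$.

### 1.2 Our Results and Techniques

**Theorem 1.1.** *For every fixed $d$, there is a polynomial-time algorithm that, given only $\ell$ and $T$, has regret $\widetilde O(\sqrt{DT})$ on every sequence of profiles. If $d\le2$, its regret is $\widetilde O(\min\{\sqrt{nT},T^{2/3}\})$.*

The table compares support-dependent bounds, omitting logarithms.

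| Problem | Earlier, i.i.d. | This paper, adversarial |
|---|---|---|
| Pricing, linear contracts, bidding | $\sqrt{nT}$ [BCMG25] | $\min\{\sqrt{nT},T^{2/3}\}$ |
| Bilateral trade | $K\sqrt T$, up to $n\sqrt T$ [BCLM26] | $\min\{\sqrt{nT},T^{2/3}\}$ |
| Trade among $d\ge3$ agents | $\sqrt{K^dT}$, up to $\sqrt{n^dT}$ [BCLM26] | $\sqrt{\min\{K^d,n^{d-1}\}\,T}$ |

Together with the lower bounds of Section 5, the theorem answers three questions.

- **Nonstochastic pricing with finitely many valuations.** [CCP19] obtained $O(\sqrt T)$ regret for two valuations, one of them known, and left the general case open. We obtain the optimal rate with all valuations unknown.
- **The cost of $n$ unknown profiles in trade.** Two prices cost no more than one, and each further price costs a factor $\sqrt n$ (Theorem 5.2). For $d\ge3$ the bounds match when $T\ge n^{3(d-1)}$. We do not determine the rate for shorter horizons.
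- **Lipschitz objectives in two dimensions.** [CLM26b] proved $\widetilde O(T^{7/10})$ regret when $\ell$ is replaced by a Lipschitz function, and asked whether $\widetilde O(T^{2/3})$ is achievable. It is not (Theorem 5.3).

The upper bound rests on two ideas. First, the learner pays itself a fictitious *bonus* for detecting valuations in regions where it has not yet found any. An empty region yields no bonus on average, and a region is retired once it has yielded a significant one. So the total bonus is $\widetilde O(\sqrt{nT})$, whatever the order of arrivals.

Second, suppose that no bonus is worth collecting under some belief about the current profile. We show that all near-optimal actions are then controlled by a *certificate* of only $\widetilde O(D)$ near-optimal actions, even if the belief has huge support. Minimax duality turns this dichotomy into an algorithm.

### 1.3 Related Works

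**Pricing and contracts.** Without a bound on the number of jumps, the optimal regret is $\widetilde\Theta(T^{2/3})$ for pricing [KL03] and for linear contracts [Zhu+23]. Finite supports were introduced in [CCP19]. The i.i.d. rate $\sqrt{nT}$ is due to [BCMG25] and, independently for pricing, to [Lyk+25]. Adversarial zooming [PS21] adapts to the size of near-optimal sets, which the number of jumps does not control when sales are rare.

**Profit maximization in trade.** [CLM26a] learn multidimensional CDFs from one-bit feedback through dyadic decompositions, and [CLM26b] compare near-optimal points through the corners of the rectangle they span. We use both devices. The rate for bilateral trade without support assumptions is the subject of [CLM26c] and [BDFL26]. We had access only to excerpts of these two papers, and we claim no priority for the i.i.d. rate $T^{2/3}$.

**Adversarial bandits through duality.** Our outer loop follows known principles: the information ratio [RV16], its use against adversaries [BDKP15], and exploration by optimization [LS20, FRSS22], in a form close to [XZ23]. The bonus mechanism and the support-dependent certificates are the new ingredients.

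## 2 Adversarial Bandits with Monotone Jumps

### 2.1 Model

The learner knows $T\ge2$ and $\ell(x)=\ell_0-\sum_iw_ix_i$, where $w_i\in[0,1]$ and $|\ell|\le1$ on $[0,1]^d$. The profiles $v_t\in[0,1]^d\cup\{\infty\}$ are fixed in advance and unknown. The profile $\infty$ rejects every action.

Write $u_v(x):=\ell(x)\mathbb 1\{v\le x\}$. Constants may depend on $d$, and $\widetilde O$ hides factors $(\log T)^{O(d)}$.

### 2.2 Learner's Policies and Regret

In round $t$ the learner chooses $x_t$, possibly at random, and observes $o_t=\mathbb 1\{v_t\le x_t\}$. Its regret is
$$R_T:=\sup_{z}\sum_{t}u_{v_t}(z)-\mathbb E\sum_tu_{v_t}(x_t).$$
If $\ell(z)<0$, then $u_v(0)\ge u_v(z)$ for all $v$. So we assume $\ell_0\ge0$ and consider only comparators with $\ell(z)\ge0$.

Let $N$ be the power of two in $[T,2T)$, and restrict play to the grid of step $1/(N-1)$. Rounding the comparator up to the grid costs at most $2d$ in total. Rounding the profiles up changes no feedback on the grid and does not increase $n$ or $K$.

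After rescaling, the actions are $\mathcal X=\{0,\dots,N-1\}^d$, the slopes satisfy $w_i(N-1)\le1$, and the comparators are $\mathcal Z=\{z\in\mathcal X:\ell(z)\ge0\}$. *Dyadic intervals* are obtained by repeatedly halving $\{0,\dots,N-1\}$. They come in $L:=1+\log_2N$ sizes.

**Why do existing methods fall short?** Elimination fails because a discarded action may later become the best. Generic reductions [FRSS22] pay for the convex hull of the model class. Here that hull contains all monotone functions, so the bound on the number of jumps is lost.

## 3 Applications to Learning in Microeconomic Settings

### 3.1 Hidden-Action Principal-Agent Problems

In a BwMJ instance, $[0,1]$ is split into $n$ unknown left-closed intervals. Action $x$ yields an observation $y\in[0,1]$ and reward $\ell(x)y$. We let the mean of $y$ be an arbitrary nondecreasing function $f_t(x)$ in each round, constant on each interval.

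Replace $y$ by a Bernoulli variable with mean $y$. It has the law of $\mathbb 1\{v_t\le x\}$, where the $v_t$ are independent with $\mathbb P(v_t\le x)=f_t(x)$. These profiles take at most $n+1$ values, so Theorem 1.1 applies after conditioning on them.

Linear contracts are the case $\ell(x)=1-x$, where $y$ is the realized output and agents break ties toward higher expected output [BCMG25]. If there are $k$ agent types with $m$ actions each, $km$ intervals suffice.

### 3.2 Posted-Price and First-Price Auctions

For a price $p$ and a buyer's valuation $b$, take $x=1-p$, $v=1-b$ and $\ell(x)=1-x$. For a first-price bidder with a fixed value $\ell_0$, let $x$ be the bid, $v$ the highest competing bid, and $\ell(x)=\ell_0-x$.

### 3.3 Bilateral and Multilateral Trade

A broker offers $p_S$ to a seller with valuation $s$ and asks $p_B$ of a buyer with valuation $b$. Take $x=(p_S,1-p_B)$, $v=(s,1-b)$ and $\ell(x)=1-x_1-x_2$. As in [CLM26b], all price pairs are allowed. With $d$ agents who must all accept, reverse each buyer's coordinate and divide the profit by $d$.

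## 4 An Optimal No-Regret Algorithm

Section 4.1 describes the algorithm. Sections 4.2 and 4.3 analyze its tests and construct the certificates. Section 4.4 proves Theorem 1.1.

### 4.1 Jump Testing with Optimized Exploration

There are two kinds of *regions*, indexed by dyadic intervals $I$ and $J$. Each has its own *tests*, which are lists of signed actions called *corners*.

- A *strip* is a set $\{v:v_i\in I\}$. A test consists of actions $x\le x'$ that differ only in coordinate $i$, with $x_i,x_i'\in I$. Their signs are $-$ and $+$.
- A *box*, for $d\ge2$, is a set $\{v:v_1\in I,v_2\in J\}$, written $I\times J$. A test is given by $a\le a'$ in $I$, $b\le b'$ in $J$, and values $y$ of the other coordinates. The corners $(a,b,y),(a',b',y)$ have sign $+$, and $(a,b',y),(a',b,y)$ have sign $-$.

To run a test, play a uniformly random corner. The *score* $s$ is the corner's sign times the feedback. Against any profile $v$, the expected score is nonnegative, and it is zero unless $v$ lies in the region. A *move* is either a test or a single action, which has score $0$.

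Regions start unmarked and may become *marked*. If $m_1$ strips and $m_2$ boxes are marked at the start of round $t$, put
$$D_t:=1+m_1\quad\text{if } d=1,\qquad D_t:=(1+m_1)^{d-2}(1+m_1+m_2)\quad\text{if } d\ge2.$$
Set $\Lambda=620\cdot3^dL$ and $\beta=\sqrt{2\ln(50dT^4)}$. Set $\bar\lambda=T^{2/3}$ if $d\le2$, and $\bar\lambda=T$ otherwise. Let $\mathcal W$ be the set of distributions on $\mathcal Z$ with all entries at least $1/(T|\mathcal Z|)$.

**Algorithm `JT-OE`.** Let $q_1$ be uniform on $\mathcal Z$ and $\lambda_0=0$. In round $t$:

1. Set $\lambda_t=\min\{\bar\lambda,\ \max\{\lambda_{t-1},\sqrt{D_tT},s_1+\dots+s_{t-1}\}\}$.
2. Make all actions available. If $\lambda_t<\bar\lambda$, also make all tests of unmarked regions available.
3. Choose a distribution $p$ over available moves, and a $q^{\xi,o}\in\mathcal W$ for each move $\xi$ and bit $o$, minimizing $\max_{v,z}\Phi_t(v,z)$ to within $1/T$. Here $v\in\mathcal X\cup\{\infty\}$, $z\in\mathcal Z$, and
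$$\Phi_t(v,z):=u_v(z)-\mathbb E\Big[u_v(x)+4\Lambda s+\lambda_t\ln\frac{q^{\xi,o}(z)}{q_t(z)}\Big],$$
where $x,o,s$ are the action, feedback and score of $\xi\sim p$ against $v$.
4. Run $\xi_t\sim p$, observe $o_t$ and $s_t$, and set $q_{t+1}=q^{\xi_t,o_t}$.
5. Mark any region that has been tested $k$ times with total score above $\beta\sqrt k$.

In the variables $p_\xi$ and $p_\xi q^{\xi,o}$, the feasible set of Step 3 is a polytope. Each $\Phi_t(v,z)$ is convex in these variables, because $(a,b)\mapsto a\ln(a/b)$ is convex. The size of the program and its Lipschitz constant are polynomial in $T$, so Step 3 takes polynomial time.

### 4.2 The Cost of the Tests

**Lemma 4.1.** *We always have $\sum_ts_t\le\lambda_T+1$. Moreover, $\mathbb E\lambda_T=\widetilde O(\sqrt{DT})$.*

*Proof.* In the last round $t$ with a test, if there is one, $\lambda_t<\bar\lambda$. Hence $s_1+\dots+s_{t-1}\le\lambda_t$, which gives the first claim.

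By the *mean* of a score we mean its expectation given the past and the chosen move. Define the *clean event* as follows. For every region and every $k$, its first $k$ scores sum to within $\beta\sqrt k$ of the sum of their means, and the same holds for the sequence of all scores. These are at most $(4d+17)T^3$ conditions. By Azuma–Hoeffding, the clean event fails with probability at most $1/T$. Its failure adds at most $1$ to $\mathbb E\lambda_T$.

Call a region *occupied* if it contains some $v_t$. At most $dKL$ strips and $\min\{n,K^2\}L^2$ boxes are occupied, which is $\widetilde O(D)$ regions. All other regions have zero means, so on the clean event they are never marked. Thus $D_t=\widetilde O(D)$.

An occupied region tested $k\ge1$ times in total was unmarked before its last test. Its means therefore sum to at most $2\beta\sqrt k+1$. By Cauchy–Schwarz, all means together sum to $\widetilde O(\sqrt{DT})$. Means are nonnegative, so every partial sum of the scores is at most $\widetilde O(\sqrt{DT})$. Step 1 now gives the claim. ∎

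### 4.3 Small Certificates

A *CDF* is a function $F(x)=\mathbb P(V\le x)$ for a random profile $V$ with arbitrary support. Fix a round $t$, a CDF $F$ and a level $\Gamma\in(0,4]$. Define
$$\gamma(x):=\max_{x'}\ell(x')F(x')-\ell(x)F(x),\qquad G:=3^d\Gamma,\qquad\delta:=38G/\Lambda .$$
We call $\gamma(x)\in[0,2]$ the *gap* of $x$. The *mass* $\mu$ of a test is the signed sum of $F$ over its corners. Call $F$ *quiet* if every test of an unmarked region satisfies
$$\Lambda\mu\le\Gamma+\max_{x\text{ corner}}\gamma(x).\tag{1}$$

**Lemma 4.2.** *Suppose that (a) $F$ is quiet, or (b) $d\le2$. Then there is a set $Q$ of actions with gaps at most $21G$ such that, for every CDF $F'$ and every $z$ with $\gamma(z)\le\Gamma$,*
$$F'(z)-F(z)\le\frac\Gamma4+10L\max_{x\in Q}|F'(x)-F(x)|.$$
*Its size is $\widetilde O(D_t)$ in case (a) and $\widetilde O(1/\Gamma)$ in case (b).*

We prove this through three lemmas. The first moves $z$ to a small product grid.

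**Lemma 4.3.** *There are sets $X_1,\dots,X_d$ such that every $z$ with $\gamma(z)\le\Gamma$ has some $z^+\in\prod_iX_i$ with*
$$z^+\ge z,\qquad\gamma(z^+)\le G,\qquad F(z^+)-F(z)\le3G/\Lambda .$$
*In case (a), $|X_i|\le L(1+2m_1)$. In case (b), $|X_i|=O(L/\Gamma)$.*

*Proof.* In case (b), let $\kappa=G/\Lambda$. Split coordinate $i$ into the level sets of the nondecreasing function $\lfloor(w_ix+\mathbb P(V_i\le x))/\kappa\rfloor$, and round up to their right endpoints. This changes each of $F$ and $\ell$ by at most $2\kappa$, and the gap by at most $4\kappa$.

In case (a), consider a value $x$ of coordinate $i$. Let $I$ be the largest dyadic interval containing $x$ whose strip is unmarked, or $\{x\}$ if there is none. Each such $I$ is the full interval or a half of a marked one, so there are at most $1+2m_1$ of them.

With $a=\min I$, let $x^+$ be the smallest number of the form $a+2^k-1$, $k\ge0$, that is at least $x$. Then $x^+\in I$ and $x^+-a\le2(x-a)$. Let $X_i$ collect the values $x^+$.

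We round one coordinate at a time. Suppose $\gamma(z)\le\theta$ with $\theta\ge\Gamma$, and $z_i^+\ne z_i$. Let $z^-$ and $z'$ be $z$ with $z_i$ replaced by $a$ and by $z_i^+$, respectively. Put $\mu=F(z')-F(z^-)$ and $c=w_i(z_i-a)F(z^-)$. Since $\ell$ is linear and $|\ell|\le1$,
$$\gamma(z^-)+c\le\theta+\mu,\qquad\gamma(z')\le\gamma(z^-)+2c+\mu\le2\theta+3\mu .$$
Applying (1) to the test $(z^-,z')$ gives $\Lambda\mu\le3\theta+3\mu$. Hence $\mu\le6\theta/\Lambda$ and $\gamma(z')\le3\theta$. Use this successively with $\theta=\Gamma,3\Gamma,\dots,3^{d-1}\Gamma$. ∎

Now let $d\ge2$. Fix a *slice*, meaning values in $X_3\times\dots\times X_d$ for the last $d-2$ coordinates, and omit them from the notation. Let $S=\{z\in X_1\times X_2:\gamma(z)\le G\}$.

For a rectangle $R=[a,a']\times[b,b']$, define
$$\begin{aligned}
\mu(R)&=F(a',b')-F(a,b')-F(a',b)+F(a,b),\\
\nu_1(R)&=w_2(b'-b)\,(F(a',b)-F(a,b)),\\
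\nu_2(R)&=w_1(a'-a)\,(F(a,b')-F(a,b)),
\end{aligned}$$
and $\nu=\nu_1+\nu_2$. All these quantities are nonnegative. Expanding the linear function $\ell$ gives
$$\gamma(a,b')+\gamma(a',b)-\gamma(a,b)-\gamma(a',b')=\ell(a',b')\mu(R)-\nu(R).\tag2$$
If $R'\subseteq R$, then $\mu(R')\le\mu(R)$ and $\nu_i(R')\le\nu_i(R)+\mu(R)$.

For a box $B$ that meets $S$, let $R_B$ be the smallest rectangle containing $S\cap B$. A *mixed point* of $B$ is a point $(z_1,z_2')$ with $z,z'\in S\cap B$. The corners of $R_B$ are mixed points. Apply (2) to the rectangle spanned by $z$ and $z'$. Since gaps are nonnegative,
$$\gamma(z_1,z_2')\le2G+3\mu(R_B)+\nu(R_B).\tag3$$

Call such a box *light* if $\mu(R_B)\le\delta$ and $\nu(R_B)\le16G$, and *heavy* otherwise. Mixed points of light boxes have gaps at most $21G$. Boxes with a single row or a single column are light. Let $h$ be the number of heavy boxes.

**Lemma 4.4.** *There is a set $Q$ of $O(L^2(|X_1|+|X_2|+h))$ mixed points of light boxes such that, for every CDF $F'$ and every $z\in S$,*
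$$|F'(z)-F(z)|\le4L\delta+10L\eta,\qquad\text{where }\eta=\max_Q|F'-F|.$$

*Proof.* Let $z=(x,y)\in S$, and let $\{x\}=I_1\subset\dots\subset I_L$ be the dyadic intervals containing $x$. Let $J_1$ be the full interval. Let $J_{i+1}$ be the largest dyadic interval with $y\in J_{i+1}\subseteq J_i$ for which $I_{i+1}\times J_{i+1}$ is light. The boxes $B_i=I_i\times J_i$ are light and contain $z$.

Let $a_i$ be the leftmost column of $S\cap B_i$, so $a_1=x$. Let $b_i$ be the lowest row of $S\cap B_i\cap B_{i+1}$. For every $z\in S$, put the following mixed points into $Q$:

- the corners of each $R_{B_i}$;
- the points $(a_i,b_i)$ and $(a_{i+1},b_i)$ for $i<L$;
- the point $(a_L,y)$.

We first count them. If $J_i$ is the full interval, $B_i$ is determined by $x$ and $i$. Otherwise, let $k$ be the first index with $J_k=J_i$. The product of $I_k$ with the parent of $J_k$ is heavy. That heavy box, the choice of a half, and $i$ determine $B_i$.

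So at most $L(|X_1|+2h)$ boxes occur. Given $B_{i+1}$, there are at most $2L$ choices of $B_i$. There are also at most $L|X_2|$ points $(a_L,y)$. This proves the size bound.

For the error bound, write
$$F(x,y)=F(a_L,y)+\sum_{i<L}\big(F(a_i,y)-F(a_{i+1},y)\big).$$
Replacing $y$ by $b_i$ in the $i$-th summand changes it by at most the masses of two rectangles with rows $y,b_i$. One has columns $a_i,x$ and lies in $R_{B_i}$. The other has columns $x,a_{i+1}$ and lies in $R_{B_{i+1}}$. The change is therefore at most $2\delta$.

For $F'$ the same replacement changes the summand by at most $2(\delta+4\eta)$, since the corners of $R_{B_i}$ and $R_{B_{i+1}}$ are in $Q$. After the replacements, both sums involve the same $2L-1$ points of $Q$. Subtracting them proves the claim. ∎

It remains to count heavy boxes. The key fact is that, within an unmarked box, two near-optimal points cannot be far apart in an increasing direction. Inequality (4) makes this precise.

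**Lemma 4.5.** *In case (a), $h=O(L^2(|X_1|+|X_2|+m_2))$. In case (b), $h=\widetilde O(1/\Gamma)$.*

*Proof.* For (b), note that $\nu_1(R_{I\times J})\le w_2(|J|-1)\mathbb P(V_1\in I)$, and symmetrically for $\nu_2$. So each of $\mu,\nu_1,\nu_2$ sums to at most $1$ over the boxes of one shape. There are $L^2$ shapes, giving $h\le L^2(1/\delta+1/(8G))$.

For (a), suppose $B$ is unmarked and $\nu(R_B)\le16G$. By (1) and (3), $\Lambda\mu(R_B)\le19G+3\mu(R_B)$, so $B$ is light. Thus every heavy box is marked, or has $\nu_1(R_B)>8G$, or has $\nu_2(R_B)>8G$. By symmetry, it suffices to count the boxes with $\nu_1(R_B)>8G$.

Let $(x,y)\le(x',y')$ be points of $S$ in a common unmarked box, and let $R$ be the rectangle they span. By (2), both $\nu(R)$ and the gaps of all corners of $R$ are at most $2G+\mu(R)$. Then (1) gives $\mu(R)\le G$, and so
$$w_2(y'-y)\big(F(x',y')-F(x,y')\big)\le\nu_1(R)+\mu(R)\le4G.\tag4$$

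Say that $B=I\times J$ *straddles* if $S\cap B$ has points in both halves of $I$. If $\nu_1(R_B)>0$, shrinking $I$ produces a straddling box with the same $R_B$. At most $L$ boxes shrink to the same one. So we may count only straddling boxes, at the cost of a factor $L$. Fewer than $|X_1|$ intervals $I$ occur in them.

Fix such an $I$ and a size $|J|$. Every unmarked $I\times J$ lies in an unmarked $I\times J'$ with $J'$ maximal. There are at most $1+2m_I$ such $J'$, where $m_I$ counts the marked boxes with first side $I$.

List the straddling boxes of the fixed size in $I\times J'$ from bottom to top. Let $B$ be any of them other than the first two and the last two. Write $R_B=[a,a']\times[b,b']$, and let $c$ be the last column of the left half of $I$.

Pair a point of $S\cap B$ in column $a$ with a right-half point of $S$ in the box two places higher. Their rows differ by more than $|J|>b'-b$. Since $F(x',y)-F(x,y)$ grows with $y$ and with the interval $[x,x']$, inequality (4) yields
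$$w_2(b'-b)\big(F(c,b)-F(a,b)\big)\le4G.$$
Likewise, pair a left-half point two places lower with a point of $S\cap B$ in column $a'$. This yields
$$w_2(b'-b)\big(F(a',b)-F(c,b)\big)\le4G.$$

Adding the two gives $\nu_1(R_B)\le8G$. Each list therefore has at most four exceptions. In total, at most $m_2+4L(|X_1|+2m_2)$ straddling boxes have $\nu_1(R_B)>8G$. ∎

*Proof of Lemma 4.2.* By Lemma 4.3 and the monotonicity of $F'$,
$$F'(z)-F(z)\le F'(z^+)-F(z^+)+3G/\Lambda.$$
For $d=1$, take $Q=\{x\in X_1:\gamma(x)\le G\}$. For $d\ge2$, take the union of the sets from Lemma 4.4 over all slices. The additive error is at most $3G/\Lambda+4L\delta\le155LG/\Lambda=\Gamma/4$. The size bounds follow from Lemmas 4.3–4.5. ∎

### 4.4 Putting Everything Together

**Lemma 4.6.** *In every round, the optimal value in Step 3 is at most $\widetilde O(\lambda_t/T)$.*

*Proof.* Write $\lambda=\lambda_t\ge1$. By the minimax theorem, it suffices to fix a joint law of a profile $V$ and a comparator $Z$, and then to make $\mathbb E\,\Phi_t(V,Z)$ small.

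Let $F$ be the CDF of $V$, with gap function $\gamma$. Let $F_z$ be the CDF of $V$ given $Z=z$, and put $H_z=F_z-F$. Define
$$\Delta:=\mathbb E\,u_V(Z)-\max_x\ell(x)F(x)=\mathbb E\big[\ell(Z)H_Z(Z)-\gamma(Z)\big].$$

We play a single move $\xi$. We let $q^{\xi,o}$ be the posterior law of $Z$ given $o$, mixed with weight $1/T$ of the uniform law. The expected logarithm in $\Phi_t$ is then at least $\mathrm I(Z;o)-2/T$, where $\mathrm I$ is mutual information. For an action $x$, Pinsker's inequality gives $\mathrm I(Z;o)\ge2\,\mathbb EH_Z(x)^2$. Up to an additive $2\lambda/T$, the value of $\mathbb E\,\Phi_t$ is thus at most
$$\begin{aligned}
&\Delta+\gamma(x)-2\lambda\,\mathbb EH_Z(x)^2&&\text{for an action }x,\\
&\Delta+\max_{x\text{ corner}}\gamma(x)-\Lambda\mu&&\text{for a test of mass }\mu.
\end{aligned}\tag5$$

If one of these is nonpositive for an available move, we are done. So assume they are all positive. We show that $\Delta\le\widetilde O(\lambda/T)$, so that an action with zero gap works. We may assume $\Delta\ge1/T$.

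Let $\Gamma_k=2^k\Delta$ for the $O(L)$ indices $k\ge0$ with $\Gamma_k\le4$. There are three cases.

- If $\lambda<\bar\lambda$, tests are available, so by (5) $F$ is quiet at every level $\Gamma_k$. Case (a) of Lemma 4.2 applies.
- If $\lambda=\bar\lambda$ and $d\le2$, case (b) applies.
- If $\lambda=\bar\lambda$ and $d\ge3$, then $\Delta\le1=\lambda/T$ and we are done.

In the first two cases, let $Q_k$ be the certificate at level $\Gamma_k$ and let $\eta_k(z)=\max_{Q_k}|H_z|$. Positivity in (5) gives $\mathbb E\,\eta_k(Z)^2=O(|Q_k|\Gamma_k/\lambda)$.

Given $z$, take the least $k$ with $\gamma(z)\le\Gamma_k$. Then $\Gamma_k/2-\gamma(z)\le\Delta/2$. Since $0\le\ell(z)\le1$, Lemma 4.2 and the AM–GM inequality give
$$\ell(z)H_z(z)-\gamma(z)\le\frac{\Gamma_k}4+10L\eta_k(z)-\gamma(z)\le\frac\Delta2+\frac{100L^2\eta_k(z)^2}{\Gamma_k}.$$
Bound the last term by its sum over $k$ and take expectations. This yields $\Delta=\widetilde O(\max_k|Q_k|/\lambda)$.

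In case (a), $\lambda\ge\sqrt{D_tT}$, so $\Delta=\widetilde O(D_t/\lambda)=\widetilde O(\lambda/T)$. In case (b), $\Delta^2=\widetilde O(1/\lambda)$ and $\lambda=T^{2/3}$, so again $\Delta=\widetilde O(\lambda/T)$. ∎

*Proof of Theorem 1.1.* Let $z$ be the best comparator in $\mathcal Z$. Summing the bound on $\Phi_t(v_t,z)$ from Lemma 4.6 gives
$$R_T\le2d+\widetilde O(\mathbb E\lambda_T)+4\Lambda\,\mathbb E\sum_ts_t+\mathbb E\sum_t\lambda_t\ln\frac{q_{t+1}(z)}{q_t(z)}.$$
The sequence $\lambda_t$ is nondecreasing and $0\le-\ln q_t(z)\le\ln(T|\mathcal Z|)$. Summation by parts therefore bounds the last sum by $\lambda_T\ln(T|\mathcal Z|)$.

Lemma 4.1 now gives $R_T\le\widetilde O(\mathbb E\lambda_T)=\widetilde O(\sqrt{DT})$. If $d\le2$, we also have $\lambda_T\le T^{2/3}$. ∎

The reductions of Section 3 give two consequences.

**Corollary 4.7.** *Against any sequence of agents from $k$ unknown types with $m$ actions each, regret $\widetilde O(\min\{\sqrt{kmT},T^{2/3}\})$ is attainable with respect to the best linear contract.*

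**Corollary 4.8.** *Regret $\widetilde O(\min\{\sqrt{nT},T^{2/3}\})$ is attainable against any sequence with $n$ distinct profiles in posted-price auctions, first-price bidding with a fixed value, and profit maximization in bilateral trade.*

## 5 On the Optimality of the `JT-OE` Algorithm

Our lower bounds use i.i.d. profiles, so they also hold for adversarial ones. In this section actions lie in $[0,1]^d$, and $\sigma=\sum_ix_i$. The reward is $g(x)\mathbb 1\{v\le x\}$ for a nonincreasing function $g$ with $g(\mathbf 1)\le0$.

Profiles are supported on $\mathcal Y\cup\{\mathbf 1\}$. Here $\mathcal Y\subset[0,1)^d$ is a product grid containing the origin, with $0\le g\le1$ on $\mathcal Y$. Playing $\mathbf 1$ gives neither information nor positive reward. Any other action can be rounded down to $\mathcal Y$ with the same feedback and no loss. So we assume the learner plays in $\mathcal Y$.

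**Lemma 5.1.** *Let $F$ be a CDF with $1/6\le F\le1/2$ on $\mathcal Y$, and let $\gamma$ be the gap function of $gF$. Let $\omega\in\mathcal Y$ be random, with $\gamma(\omega)=0$ and $g(\omega)\ge1/(4d)$. Suppose that each $F_\omega=F+\varepsilon H_\omega$ is a CDF, that $H_\omega(\omega)=1$ and $|H_\omega|\le5$, and that*
$$\mathbb E_\omega H_\omega(x)^2\le\frac CM\Big(1+\frac{\gamma(x)}\varepsilon\Big)\quad\text{for all }x\in\mathcal Y.\tag6$$
*There is $c=c(C,d)>0$ such that, if $M\ge1/c$, $\varepsilon\le c$ and $\varepsilon^2T\le cM$, then every policy has regret at least $\varepsilon T/(8d)$ under $F$ or under some $F_\omega$.*

*Proof.* Suppose the regret under $F$ is at most $\varepsilon T$. By (6), the expectation of $\sum_tH_\omega(x_t)^2$ under $F$, averaged over $\omega$, is at most $2CT/M$.

For $\varepsilon\le1/60$, the KL divergence between the feedback laws at $x$ is at most $14\varepsilon^2H_\omega(x)^2$. By the chain rule and Pinsker's inequality, the average total variation distance between the histories under $F$ and $F_\omega$ is at most $\sqrt{14Cc}$.

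Hence the expectation of $\frac1T\sum_t|H_\omega(x_t)|$ under $F_\omega$, averaged over $\omega$, is at most $\sqrt{2Cc}+5\sqrt{14Cc}$. This is at most $1/(8d)$ for small $c$. Under $F_\omega$, action $\omega$ beats any action $x$ by at least $\varepsilon\big(1/(4d)-|H_\omega(x)|\big)$, and the claim follows. ∎

**Theorem 5.2.** *Let $\ell=(1-\sigma)/d$, and let $n$ and $T$ exceed a constant depending on $d$. Every policy has regret*
$$\Omega\Big(\min\Big\{\sqrt{n^{\max\{1,d-1\}}\,T},\ T^{2/3}\Big\}\Big)$$
*on some distribution with at most $n$ profiles.*

*Proof.* We apply Lemma 5.1 with $g=\ell$, some $M\le T^{1/3}$, and $\varepsilon=c'\sqrt{M/T}\le c'/M$ for a small constant $c'$. It gives regret $\Omega(\sqrt{MT})$.

For $d\le2$ we use the standard equal-revenue construction, as in [CCP19]. Let $x_1\in\{0,\frac1{2k},\dots,\frac12\}$, with $x_2=0$ if $d=2$, and let $F=1/(4(1-\sigma))$. All gaps vanish, and all atoms have mass at least $1/(8k)$. Take $\omega$ uniform, $H_\omega(x)=\mathbb 1\{x=\omega\}$ and $M=k$. There are $k+2$ profiles.

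For $d\ge3$, let $k$ be a multiple of $4$, and let each $x_i$ range over $\{0,\frac1{dk},\dots,\frac1d\}$. Put mass $1/6$ at the origin, mass $1/(3dk)$ at every other grid point on the axes, and the rest at $\mathbf 1$. Then
$$F=\frac{1+2\sigma}6,\qquad\gamma=\frac{(\sigma-1/4)^2}{3d}.$$
Let $\omega$ be uniform over the $\Theta(k^{d-1})$ grid points with $\sigma=1/4$, and let $M=k^{d-1}$. Move mass $\varepsilon$ from $\mathbf 1$ to $\omega$, so that $H_\omega(x)=\mathbb 1\{\omega\le x\}$. There are at most $dk+3$ profiles.

A point with $\sigma=1/4+r/(dk)$ lies above no $\omega$ if $r<0$, and above at most $(r+1)^{d-1}$ of them otherwise. Since
$$(r+1)^{d-1}=O(1+r^2k^{d-3})=O(1+\gamma M)=O(1+\gamma/\varepsilon),$$
condition (6) holds.

In both cases, take the largest $k$ compatible with $n$ profiles and $M\le T^{1/3}$. ∎

The dependence on $K$ is also optimal for long horizons, by the $\Omega(\min\{\sqrt{K^dT},T^{2/3}\})$ bound of [BCLM26].

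The two-dimensional upper bound used linearity through identity (2). Lipschitz continuity is not a substitute, since $13/19>2/3$ in the following theorem.

**Theorem 5.3.** *Let $d=2$. For every large $T$ there is a nonincreasing $1$-Lipschitz function $g$ such that every policy has regret $\Omega(T^{13/19})$ on some i.i.d. instance.*

*Proof.* **The base instance.** Let $k=\lceil T^{1/19}\rceil$. Identify $(i,j)\in\{0,\dots,k^4\}^2$ with the action $(i,j)/(4k^4)$. Let $\rho(\sigma)$ be the distance from $\sigma$ to the multiples of $1/(4k^3)$. Set
$$g=\tfrac12(1-\sigma)^+\big(1-\tfrac12\rho(\sigma)\big),\qquad F=\frac1{4(1-\sigma)}\ \text{ on the grid}.$$
The derivative of $g$ in $\sigma$ lies in $[-3/4,0]$ wherever it exists.

Let $\partial$ be the mixed backward difference,
$$\partial f(i,j)=f(i,j)-f(i-1,j)-f(i,j-1)+f(i-1,j-1).$$
The function $F$ is a CDF with mass $\partial F\ge1/(32k^8)$ at every grid point off the axes. Its gap is $\gamma=r/(64k^4)$, where $r$ is the distance from $i+j$ to $k\mathbb Z$.

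**The perturbation.** We raise $F$ at one optimal point while keeping it fixed at all the others. On $\mathbb Z^2$, define
$$\psi(t)=\sqrt{1+t^2},\qquad A(i,j)=\psi\big(\lfloor i/k\rfloor+\lceil j/k\rceil\big)-\psi\big((i+j)/k\big),$$
$$E(i,j)=(1-|i|/k^2)^+(1-|j|/k^2)^+,$$
$$H(i,j)=\mathbb 1\{i=j=0\}+2E(i,j)\big(A(i,j)+A(j,i)\big).$$
Since $\psi$ is $1$-Lipschitz, $|A|\le|\kappa|\le1$, where $\kappa=\lfloor i/k\rfloor+\lceil j/k\rceil-(i+j)/k$. Thus $|H|\le5$ and $H(0,0)=1$.

By convexity, the first term of $A$ has a nonnegative mixed difference, which equals $2\sqrt2-2$ at $(0,1)$. The second term contributes at least $-1/k^2$, since $\psi''\le1$. Also $|\partial(EA)-E\,\partial A|\le4/k^2$. So $\partial(2EA)\ge-10/k^2$ everywhere, and $\partial(2EA)\ge1-10/k^2$ at $(0,1)$.

The mixed difference of the indicator is negative only at $(0,1)$ and $(1,0)$, where it equals $-1$. By symmetry, $\partial H\ge-20/k^2$ everywhere.

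Let $\omega$ be uniform over the $\Theta(k^7)$ points of $[k^4/4,3k^4/4]^2$ with $r=0$, and let $H_\omega=H(\cdot-\omega)$. This function vanishes on the boundary of the grid. Hence $F+\varepsilon H_\omega$ is a CDF for $\varepsilon=c'k^{-6}$ with $c'\le1/640$.

**The information bound.** Fix a residue $s\in\{0,\dots,k-1\}$. A $k\times k$ block has $k$ points with $i+j\equiv s\pmod k$. At these points,
$$\kappa=\lfloor i/k\rfloor-\lfloor(i-s)/k\rfloor-s/k.$$
This equals $1-s/k$ at $s$ of them and $-s/k$ at the others. The squares sum to $s(k-s)/k\le r$, where $r=\min\{s,k-s\}$.

The support of $H$ is covered by $4k^2$ blocks, and translation by $\omega$ preserves residues. Therefore
$$\mathbb E_\omega H_\omega(x)^2=O\Big(\frac{1+k^2r}{k^7}\Big)=O\Big(\frac{1+\gamma(x)/\varepsilon}{k^7}\Big),$$
with constants independent of $c'$. So (6) holds with $M=k^7$, and $\varepsilon^2T\le c'^2M$. For small $c'$, Lemma 5.1 gives regret $\Omega(Tk^{-6})=\Omega(T^{13/19})$. ∎

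Together with [CLM26b], this places the i.i.d. minimax exponent for two-dimensional Lipschitz objectives in $[13/19,\,7/10]$. We leave its exact value open.
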